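\documentclass[12pt,a4paper]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Clustering and first returns of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferenczi and Zamboni proved that the primitive words which cluster under the Burrows-Wheeler transform for a given pair of orders are exactly the return words of the generalised interval exchange transformations with these orders. We give a short proof from the definitions, using no order condition, no bispecial words and no Rauzy induction. It shows more generally that the coding of a first return to an arbitrary interval clusters. It also gives a direct proof that natural codings of symmetric interval exchange transformations are rich.
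\end{abstract}
\maketitle

In this note we give a simple explanation for a link between the {\it Burrows-Wheeler transform} \cite{bw} and the return words of {\it interval exchange transformations}.

Both objects involve two orders on an alphabet, a {\it departure} order $<_D$ and an {\it arrival} order $<_A$. A word {\it clusters} if sorting its cyclic conjugates lexicographically for $<_D$ also sorts their last letters for $<_A$. An interval exchange transformation takes intervals laid out in the order $<_D$ and maps them increasingly onto intervals laid out in the order $<_A$.\\

M. Lapointe \cite{lap} asked whether the return words of a symmetric interval exchange transformation are perfectly clustering. F. Dolce and C.B. Hughes \cite{d} proved that, for a standard transformation satisfying Keane's condition, return words cluster for some pair of orders. S. Ferenczi and L.Q. Zamboni then obtained the complete answer, Theorem 5 of \cite{fz6}, which is Theorem \ref{main} below. For standard transformations, an independent proof that return words cluster for the right orders is given in \cite{d2}, through an extension of Rauzy induction.

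The proof in \cite{fz6} goes through an {\it order condition} on the bispecial words of a language. That a return word $u$ clusters is obtained in four steps. The language of the transformation satisfies the order condition \cite{fhuz}. The bispecial factors of $uuu\cdots$ and their extensions can all be seen in $uu$ \cite{fz5}. These extensions belong to the language of the transformation \cite{fz6}. Finally, the order condition for $uuu\cdots$ implies clustering (\cite{fz5}, see also \cite{fz7}). The converse is deduced from the realisation theorem of \cite{fhuz} or, in the postscript of \cite{fz6}, from \cite{fz4}.\\

We replace the four steps by one remark: {\it if an orbit starts in an interval $J$ and is stopped at its first return to $J$, then it becomes periodic when $J$ is regarded as a single point.} The points of this periodic orbit, read from left to right, are the rows of the Burrows-Wheeler array. This is Proposition \ref{first}. It does not require $J$ to be a cylinder, and thus gives more than the statement on return words.

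Comparing the points of an orbit with the rows of the array is an idea of \cite{fz4}. There it is used under the hypothesis that the square $uu$ occurs in a trajectory, which fails in general for return words (Example \ref{ex}); our contribution is to avoid that hypothesis by collapsing $J$. For the converse we claim no new idea. We read a transformation off the array as in \cite{fz4} and \cite{fz7}, by means of the permutation of the rows which goes back to \cite{bw} and \cite{gr}, and we deal with letters absent from $u$ by perturbing the lengths, a device also found in \cite{fz4}. All the details are given, and no result of these papers is used.

In the last section we apply the same picture to another result of \cite{fz6}, the richness of symmetric codings.

\section{Languages}
Let $\mathcal A$ be a finite alphabet. The letters of a nonempty word $u=u_0\cdots u_{n-1}$ are indexed modulo $n$. Its {\em conjugates} are the words
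$$u^{(i)}=u_iu_{i+1}\cdots u_{i+n-1},\qquad i\in\mathbb Z/n\mathbb Z,$$
so that $u^{(i)}$ begins with $u_i$ and ends with $u_{i-1}$. The word $u$ is {\em primitive} when it is not a proper power or, equivalently, when these $n$ words are distinct.

Let $L$ be a language and $w\in L$. A {\em complete return word} to $w$ is a word $uw=wv$ of $L$ in which $w$ occurs exactly twice, at the beginning and at the end. Both $u$ and $v$ are called {\em return words}, $u$ being the {\em prefix} one and $v$ the {\em suffix} one. As $u^kw=wv^k$ for all $k$, the word $wv$ is a prefix of $uuu\cdots$. In particular $v$, which has the length of $u$, is a conjugate of $u$.

\section{Interval exchange transformations}
\subsection{The transformations}
An {\em interval} is a convex subset of $\mathbb R$, possibly a single point. For disjoint nonempty intervals we write $P<Q$ if $P$ is to the left of $Q$; this can be tested on any one point of $P$ and any one point of $Q$.

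\begin{definition}
A {\em generalised interval exchange transformation} with orders $(<_D,<_A)$ is a bijection $T$ of an interval $I$, given with a partition $(I_a)_{a\in\mathcal A}$ of $I$, such that
\begin{itemize}
\item the $I_a$ are intervals of the form $[\alpha,\beta)$, placed from left to right in the order $<_D$,
\item the $TI_a$ are intervals of the same form, placed from left to right in the order $<_A$,
\item $T$ is continuous and strictly increasing on each $I_a$.
\end{itemize}
It is {\em standard} if it is a translation on each $I_a$, and {\em symmetric} if the two orders are opposite.
\end{definition}

\subsection{The codings}
\begin{definition}
The {\em trajectory} of $x\in I$ is the sequence $(x_t)_{t\in\mathbb Z}$ given by $T^tx\in I_{x_t}$. The {\em natural coding} $L(T)$ is the set of finite factors of trajectories. For a word $w$ of length $m$, the {\em cylinder} $[w]$ is the set of points $x$ with $x_0\cdots x_{m-1}=w$.
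\end{definition}

Cylinders are intervals, by induction on the length: $[aw]$ is the preimage of $[w]$ under the increasing map $T|_{I_a}$.

\section{Clustering}
\begin{definition}
The {\em array} of a word $u$ of length $n$ has as rows the $n$ words $u^{(i)}$, in nondecreasing lexicographic order for $<_D$. Its last column is the {\em Burrows-Wheeler transform} of $u$. The word $u$ {\em clusters} for $(<_D,<_A)$ if this column is nondecreasing for $<_A$. It clusters {\em perfectly} if this holds for two opposite orders.
\end{definition}

The following proposition is the heart of the matter.

\begin{proposition}\label{first}
Let $T$ be a generalised interval exchange transformation with orders $(<_D,<_A)$, and $J\subset I$ any interval. If $x\in J$ returns to $J$ for the first time at time $n\geq 1$, then $u=x_0\cdots x_{n-1}$ clusters for $(<_D,<_A)$.
\end{proposition}

\begin{proof}
The points $p_i=T^ix$, $0\leq i<n$, are distinct, as a repetition would give an earlier return, and only $p_0$ is in $J$. Hence
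$$P_0=J,\quad P_1=\{p_1\},\quad\ldots,\quad P_{n-1}=\{p_{n-1}\}$$
are disjoint intervals. For every $i$ {\em modulo $n$} we have
$$p_i\in P_i\cap I_{u_i},\qquad Tp_i\in P_{i+1}\cap TI_{u_i}.$$

Suppose $P_i<P_j$. These intervals meet $I_{u_i}$ and $I_{u_j}$ respectively, so $u_i\leq_D u_j$. If $u_i=u_j$, then $Tp_i<Tp_j$, so $P_{i+1}<P_{j+1}$ and we can repeat the argument. Thus $u^{(i)}\leq_D u^{(j)}$ lexicographically. But $P_i$ and $P_j$ also meet $TI_{u_{i-1}}$ and $TI_{u_{j-1}}$ respectively, so $u_{i-1}\leq_A u_{j-1}$.

Reading the $P_i$ from left to right therefore sorts the conjugates $u^{(i)}$ for $<_D$ and their last letters $u_{i-1}$ for $<_A$.
\end{proof}

In the other direction, we start from the array and use its rows as the $P_i$.

\begin{proposition}\label{array}
If a primitive word $u$ clusters for $(<_D,<_A)$, then $uu\in L(T)$ for some standard interval exchange transformation $T$ with these orders, in which no $I_a$ is empty.
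\end{proposition}

\begin{proof}
Let $n=|u|$. Put $P_i=[r-1,r)$ if $u^{(i)}$ is the $r$-th row of the array, and define $T$ on $[0,n)$ by translating each $P_i$ onto $P_{i+1}$. Set
$$I_a=\bigcup_{u_i=a}P_i,\qquad\mbox{so that}\qquad TI_a=\bigcup_{u_{i-1}=a}P_i.$$
The first column is sorted for $<_D$ and the last one for $<_A$, so the $I_a$ and the $TI_a$ are intervals placed in these two orders. Since $az<_Daz'$ implies $za<_Dz'a$, the map $T$ preserves the order of the unit intervals which make up $I_a$, and so is a translation on $I_a$. The midpoint $x$ of $P_0$ satisfies $x_t=u_t$ for all $t$, hence $uu\in L(T)$.

If some letters do not occur in $u$, their intervals are still empty. Give them positive lengths of sum $\eta<1/(4n)$, keeping the origin $0$, the other lengths and the two orders. Each endpoint and each translation changes by at most $\eta$. The orbit of $x$ was at distance at least $1/2$ from all endpoints, and $(t+1)\eta<1/2$ for $0\leq t<2n$. By induction on such $t$, the $t$-th iterate of $x$ moves by at most $t\eta$ and remains in the interval labelled $u_t$. So $uu$ is still in the natural coding.
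\end{proof}

\begin{theorem}[Ferenczi and Zamboni \cite{fz6}]\label{main}
For any two orders $<_D$, $<_A$ on $\mathcal A$ and any primitive word $u$ over $\mathcal A$, the following are equivalent:
\begin{itemize}
\item[(i)] $u$ clusters for $(<_D,<_A)$,
\item[(ii)] $u$ is a return word in $L(T)$ for some generalised interval exchange transformation $T$ with orders $(<_D,<_A)$.
\end{itemize}
In {\rm (ii)}, $T$ can be chosen standard.
\end{theorem}

\begin{proof}
Assume (i), and take $T$ from Proposition \ref{array}. As the conjugates of $u$ are distinct, $u$ occurs exactly twice in $uu$, so it is a return word to itself in $L(T)$.

Assume (ii). Conjugate words have the same array, so we may suppose that $u$ is a prefix return word to some $w$. Any point of $[uw]$ lies in the interval $[w]$ and first returns to it at time $|u|$. Proposition \ref{first} gives (i).
\end{proof}

Lapointe's question is the symmetric case of (ii) $\Rightarrow$ (i). The proof of this implication uses neither the primitivity of $u$ nor the continuity of $T$.

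\begin{example}\label{ex}
Let $T$ translate $I_a=[0,4)$, $I_b=[4,6)$, $I_c=[6,9)$ by $5$, $-1$, $-6$ respectively, so that $a<_Db<_Dc$ and $c<_Ab<_Aa$. The orbit $6,0,5,4,3,8$ is a first return to $J=[c]$, with return word $u=cabba$. From left to right we find
$$\begin{array}{ccccc}
P_1=\{0\}&P_4=\{3\}&P_3=\{4\}&P_2=\{5\}&P_0=[6,9)\\
abbac&acabb&bacab&bbaca&cabba
\end{array}$$
and the Burrows-Wheeler transform is $cbbaa$. Every trajectory of $T$ is periodic with period $abbacacac$, so neither $uu$ nor even the conjugate $bacab$ is in $L(T)$.
\end{example}

\section{Rich languages}
A language is {\em rich} when every complete return word to a palindrome is itself a palindrome. The next result is Theorem 13 of \cite{fz6}, in its formulation for natural codings. It is proved there first for returns to a letter, then by induction through derived alphabets. We treat all palindromes at once. The first half of the proof recovers the known fact that a perfectly clustering word is conjugate to its reverse (\cite{sp}, see also \cite{rr,fz5}); the second half extends the argument given in \cite{fz6} for a letter.

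\begin{theorem}[\cite{fz6}]
If $T$ is a symmetric generalised interval exchange transformation, then $L(T)$ is rich.
\end{theorem}

\begin{proof}
Let $uw$ be a complete return word to a palindrome $w$, with $|u|=n$ and $|w|=m$. Take the $P_i$ from the proof of Proposition \ref{first}, for $J=[w]$ and $x\in[uw]$. Order $\mathbb Z/n\mathbb Z$ as the $P_i$ are ordered, and let $\rho$ be the involution which reverses this order.

The first and last columns of the array consist of the same letters sorted in opposite orders, so $u_{\rho(i)-1}=u_i$ for all $i$. Thus $\rho$ exchanges $E_a=\{i: u_i=a\}$ and $E_a+1$. We have seen that $i\mapsto i+1$ is increasing on $E_a$. Hence $i\mapsto\rho(i+1)$ and $i\mapsto\rho(i)-1$ are two decreasing bijections of the finite set $E_a$, and they coincide. This holds for each $a$, so $\rho(i)=s-i$ for some constant $s$, and
$$u_{s-1-i}=u_i\qquad\mbox{for all } i.$$

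Since $uw=u_0\cdots u_{n+m-1}$ is a complete return word to $w$, we have $u_i\cdots u_{i+m-1}=w$ exactly when $i\equiv0\pmod n$. Now $u_{s-m}\cdots u_{s-1}=u_{m-1}\cdots u_0$ is the reverse of $w$, which is $w$. So $s\equiv m\pmod n$, and $u_{n+m-1-i}=u_i$ for all $i$. This says that $uw$ is a palindrome.
\end{proof}

\end{document}
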